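\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bH}{\mathbb H}
\newcommand{\bg}{\mathbf g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fs}{\mathfrak s}
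\newcommand{\sX}{\mathsf X}
\newcommand{\sx}{\mathsf x}
\newcommand{\Symp}{\mathsf{Symp}}
\newcommand{\Hc}{\check H^{\circ}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\tri}{\null\hfill$\triangle$}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\aug}{aug}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
Bottman and Wehrheim showed that an $(A_\infty,2)$-flow category with finite base spaces and regular moduli spaces induces a linear $(A_\infty,2)$-category in characteristic 2.
We prove this with signs over any commutative ring, for base spaces that are closed manifolds and moduli spaces that only have virtual fundamental classes.
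Smoothness and transversality are replaced by dimension bounds on thickened moduli spaces.
Over $\bQ$ this covers topological orbifold Kuranishi charts.
The resulting structure is unique up to homotopy.

We also show that compatibility with fiber products over the associahedra $K_r$ passes from the flow category to the linear category for every $r$, where it was known for $r\le2$.
In that case only the moduli spaces with one output are needed, and the composition of bounding cochains is associative up to gauge equivalence.
\end{abstract}

\title{Linear $(A_\infty,2)$-categories from virtual flow categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In an $(A_\infty,2)$-category, the morphisms between two objects form an $A_\infty$-category, and these $A_\infty$-categories have a composition that is associative up to coherent homotopy.
The expected example is $\Symp$, in which the morphisms between symplectic manifolds $M_0,M_1$ form the Fukaya category of $M_0^-\times M_1$.
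Bottman and Wehrheim \cite{BW} describe such a structure by operations $\mu^{r,a}$ with $r$ columns of inputs and $a$ outputs.
These correspond to $a$-fold fiber products of 2-associahedra \cite{Bo} over the associahedron $K_r$.
They also introduce $(A_\infty,2)$-flow categories, which have a moduli space in place of each operation.
Their main result \cite[Thm.\ 4.11]{BW} turns a flow category into a linear category by counting points.
Its proof has three limitations:
\begin{itemize}
\item The base spaces of the evaluation maps are finite sets, and the moduli spaces are manifolds.
In $\Symp$ the base spaces should be clean intersections, and the moduli spaces can be obstructed and have isotropy.
An extension to other regularization frameworks is stated as an expectation in \cite[\S4.2]{BW}.
\smallskip
\item The coefficients have characteristic 2.
\smallskip
\item For $r\ge3$, every fiber product of moduli spaces over $K_r$ has to be regularized separately.
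The operations with several outputs are then not determined by those with one output.
\end{itemize}

\subsection{Virtual flow categories and linear $(A_\infty,2)$-categories}

We remove all three limitations.
In a \emph{virtual $(A_\infty,2)$-flow category} (Definition~\ref{def:virtual}), each moduli space is the zero set of a continuous map $U\to\bR^S$.
Here $U$ is a compact metric space that satisfies a dimension bound and has a fundamental class near the zero set.
The evaluation maps are continuous maps to closed manifolds.
A number $r_0\in\{1,2,\dots,\infty\}$ records that, for $r\le r_0$, the moduli spaces with several outputs are the actual fiber products over $K_r$.

\medskip
\noindent{\bf Theorem~\ref{thm:main} and Corollary~\ref{cor:kuranishi}, paraphrased.}
{\it A virtual $(A_\infty,2)$-flow category over a commutative ring $R$ induces a linear $(A_\infty,2)$-category over the Novikov ring of $R$, unique up to homotopy.
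Its 2-morphisms are the singular chains on the base spaces, or any homotopy equivalent complexes.
For $r\le r_0$, each $\mu^{r,a}$ is an explicit finite sum of tensor products of operations with one output.
If $\bQ\subset R$, the same holds for flow categories with topological orbifold Kuranishi charts.}
\medskip

For the flow categories of \cite{BW} the construction returns the counts of \cite{BW}.
For $r_0\ge3$ it gives ordinary $A_\infty$-homotopies for the associativity of composition, in place of the generalized homotopies of \cite[Rmk.\ 4.9]{BW}.
As a result, the composition of bounding cochains is associative up to gauge equivalence (Corollary~\ref{cor:MC}).
This is the associativity needed for a product on Maurer--Cartan solutions as in \cite{Se}.

\begin{remark}
The third limitation cannot be removed without dealing with the first.
If $x$ is a rigid point of a moduli space over $K_3$, then $(x,x)$ lies in a fiber product of expected dimension $-1$.
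So if all the fiber products have their expected dimension, there are no such points to count.
\tri
\end{remark}

The following assumptions hold throughout.
\medskip
\begin{center}
\fbox{\parbox{0.8\columnwidth}{\centering
Curvature is allowed. The ring $R$ is commutative, and ``oriented'' means $R$-oriented. Operations are graded modulo an integer $N\ge0$ with $(-1)^N=1$ in $R$.}}
\end{center}
\medskip

\subsection{Method and earlier work}

We do not perturb the moduli spaces.
Instead, we construct an infinite sequence of linear structures, each homotopic to the next, whose matrix entries concentrate on the moduli spaces.
The equations for such a sequence can be solved by induction.
The obstructions lie in top-degree \v Cech homology, where they vanish by the boundary formula for fundamental classes.
The first structure in the sequence is the one we keep.

Sequences of this kind go back to the homology theories of Vietoris and Steenrod \cite{St}.
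Operations supported near a diagonal were used for chain-level Poincar\'e duality by Johnson-Freyd \cite{JF}.
Using the Alexander--Whitney map for fiber products is an idea of Bottman--Carmeli \cite{BC}.
We apply it to the cubical associahedra of Boardman--Vogt \cite{BV}, because the usual cells admit no coassociative operadic diagonal \cite{MS}.
The combination of obstruction coordinates with \v Cech methods follows Pardon \cite{Pa}, and multisections are due to Fukaya--Ono \cite{FO}.

For $r=1$, smooth Morse--Bott constructions with Kuranishi structures are due to Fukaya--Oh--Ohta--Ono \cite{FOOO}.
Zhou \cite{Zh} treats smooth Morse--Bott flow categories, and Fukaya \cite{Fu} constructs composition bifunctors that are associative up to homotopy.
Abouzaid \cite{Ab} obtains multiplicative virtual counts from topological Kuranishi charts, over finite base spaces.
Our Kuranishi flow categories are modeled on the derived orbifold flow categories of \cite{AB,BX}.

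\section{Preliminaries}

Complexes are homologically graded by $\bZ$, and all unwritten signs are Koszul signs.
We write $C_*$ for normalized singular chains over $R$, $\aug$ for the augmentation, and $\Delta^{(a)}$ for the $a$-fold Alexander--Whitney diagonal, with $\Delta^{(0)}=\aug$ and $\Delta=\Delta^{(2)}$.
For a module $V$, let $V\hot\Lambda$ consist of the series $\sum v_lT^{E_l}$ with $E_l\to\infty$.
The case $V=R$ is the Novikov ring $\Lambda$.
Dimension means covering dimension, with $\dim\emptyset=-\infty$.

\begin{definition}
A \emph{bracket} is an interval $\{s+1,\dots,s+t\}\subset\{1,\dots,r\}$ with $2\le t\le r-1$.
The associahedron $K_r$ consists of the functions $k$ from brackets to $[0,1]$ such that the brackets with $k\ne0$ are pairwise nested or disjoint.
Let $A_r\subset C_*([0,1])^{\otimes\{\text{brackets}\}}$ be spanned by the tensor products of simplices whose product lies in $K_r$.
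Let $\partial A_r$ be spanned by those in which some factor is the vertex $1$.
\tri
\end{definition}

This is the model of \cite{BV}.
For $r\ge2$ it is a PL ball of dimension $r-2$, and $K_1$ is a point.
The facet on which a given bracket has $k=1$ is $K_{r-t+1}\times K_t$.
The resulting operad is isomorphic to the one used in \cite{BW}, by inductively coning off homeomorphisms of the boundaries.

Each $A_r$ is a coassociative dg coalgebra.
The compositions $A_{r-t+1}\otimes A_t\to A_r$ are injective coalgebra maps whose images span $\partial A_r$.
Two such images meet in zero or in the image of a triple composition.
The top cubes sum to fundamental chains $[K_r]\in A_r$, which we orient in the standard way:
\begin{equation}\label{eq:stasheff}
\partial[K_r]=-\sum(-1)^{s+t(r-s-t)}[K_{r-t+1}]\circ_{s+1}[K_t].
\end{equation}

\begin{lemma}\label{lem:path}
Consider finitely many inputs and at least one output.
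For each of them, let $V_0\leftarrow V\to V_1$ be chain homotopy equivalences such that $V\to V_0\oplus V_1$ is degreewise split surjective.
Form the complex of triples of maps $V^\inp\to V^\out$ and $V_i^\inp\to V_i^\out$ between the tensor products that commute with the projections.
Its two maps to $\Hom(V_i^\inp,V_i^\out)$ are homotopy equivalences, and are jointly degreewise split surjective.
\end{lemma}

\begin{proof}
As there is at least one output, $V^\out\to V_0^\out\oplus V_1^\out$ is degreewise split surjective.
Hence so is $\Hom(V^\inp,V^\out)\to\bigoplus_i\Hom(V^\inp,V_i^\out)$.
The complex of triples is the pullback of this map along the homotopy equivalence from $\bigoplus_i\Hom(V_i^\inp,V_i^\out)$.
Both claims follow.
\end{proof}

Let $J$ be the cellular cochain complex of $[0,1]$, with its two restrictions to $R$.
For $R\leftarrow J\to R$ we denote the complex of triples by $\cZ$, and its two \emph{ends} by $\ev_0,\ev_1\colon\cZ\to R$.
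It is free of finite rank.
The ends are homotopic to each other, and their joint kernel is homotopy equivalent to $R$ in degree $-1$.
Triples can be composed and tensored, and the ends respect these operations.

The next lemma is the source of all our homology computations.
Let $W_n,W'_n$ be sequences of complexes with bases, vanishing below a fixed degree.
Suppose that each basis element has a distance in $[0,\infty]$ from each point of a set $Y$.
The \emph{size} of a basis element $w'\otimes w$ is the infimum over $y\in Y$ of the larger of the two distances.

\begin{lemma}\label{lem:fill}
Suppose that for each $\epsilon>0$ there is $\delta>0$ such that, for large $n$ and all $y,y'\in Y$:
\begin{enumerate}
\item[(a)] the boundary of a basis element within $\delta$ of $y$ is within $\epsilon$ of $y$;
\item[(b)] a cycle of $W_n$ within $\delta$ of $y$ bounds a chain within $\epsilon$ of $y$;
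\item[(c)] if a basis element of $W_n'$ is within $\delta$ of both $y$ and $y'$, then anything in $W_n$ within $\delta$ of $y'$ is within $\epsilon$ of $y$.
\end{enumerate}
Then the sequences of chains in $W'_n\otimes W_n$ whose terms have size tending uniformly to $0$, modulo those that are eventually zero, form an acyclic complex.
\end{lemma}

\begin{proof}
Write a cycle as $\sum w'\otimes z(w')$, summed over basis elements $w'$.
For $w'$ of the highest degree that occurs, $z(w')$ is a cycle.
By (c), both $w'$ and $z(w')$ are close to a single point.
By (b), $z(w')=du(w')$ with $u(w')$ close to that point.
Subtracting $\pm d\sum w'\otimes u(w')$ lowers the highest degree, and the sizes still tend to $0$ by (a).
The number of steps is bounded independently of $n$.
\end{proof}

For a set $X$, let $D(X)$ be the normalized chains on the simplicial set of all finite sequences in $X$.
Coning from any point contracts the augmented complex.
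The shuffle maps $D(X)\otimes D(X')\to D(X\times X')$ are associative and symmetric.

For a compact metric space $Y$, let $\cN(Y)$ be the complex of sequences in $D(Y)$ whose mesh tends to $0$, modulo those that are eventually zero.
It has the shift $(\sh z)_n=z_{n+1}$.
If $Y$ is closed in a larger compact space, the chains may merely approach $Y$ without changing the homology: move the vertices to nearest points of $Y$ and use prisms.
We do this without further comment.

Given a map $\fs\colon Y\to\bR^S$, put $Y_{\ge\eta}=\{|\fs|\ge\eta\}$.
For closed $Y'\subset Y$ we define germs along the zero set by
\[
\cN^\circ(Y)=\cN(Y)\big/\textstyle\bigcup_{\eta>0}\cN(Y_{\ge\eta}),\qquad
\bH_k(Y,Y')=H_k\bigl(\cN^\circ(Y)/\cN^\circ(Y')\bigr),
\]
and we put $\Hc_k(Y,Y')=\colim_{\eta\to0}\check H_k(Y,Y'\cup Y_{\ge\eta})$.
For $S=\emptyset$ this is ordinary \v Cech homology.

\begin{lemma}\label{lem:cech}
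The kernel of $1-\sh$ on $\bH_k(Y,Y')$ is $\Hc_k(Y,Y')$, and $\bH_k(Y,Y')=0$ for $k>\dim Y$.
\end{lemma}

\begin{proof}
A small simplex in $Y'\cup Y_{\ge\eta}$ lies in $Y'$ or in $Y_{\ge\eta/2}$.
By exactness of filtered colimits we may therefore assume $S=\emptyset$.
Let $H^\epsilon_k$ be the homology of the relative chains of mesh less than $\epsilon$.
Then $\check H_k=\lim_\epsilon H_k^\epsilon$, by the equivalence of Vietoris and \v Cech homology \cite{Do}.
A class in $\bH_k$ gives a sequence in each $H^\epsilon_k$, and it vanishes exactly when all these sequences are eventually zero.
So it is shift invariant exactly when they are eventually constant.
Every element of the limit arises in this way.
Finally, for $\delta$ small enough, $H_k^\delta\to H_k^\epsilon$ factors through the relative homology of the nerve of an open cover of order at most $\dim Y+1$.
\end{proof}

We now fix our convention for intersection products.
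Let $Q$ be a product of compact oriented PL manifolds.
Let $C(Q)$ be the tensor product of their singular chain complexes, with $A_r$ used for a factor $K_r$.
Subdividing the factors gives fundamental chains $[Q]_n$ whose mesh tends to $0$.
We write $[Q]$ for the graded line that they generate in relative homology.

Small augmented cycles in $C(Q)$ bound small chains.
For $A_r$ this is seen by contracting each coordinate, toward the vertex $0$ if that is nearby.
So by Lemma~\ref{lem:fill}, given a map $Y\to Q$, each \v Cech class of $(Y,Y')$ has a \emph{graph}.
This is a sequence of relative cycles in $D(Y)\otimes C(Q)$ that augments to a representative of the class, and whose terms shrink toward the graph of the map.
It is unique up to homologies of the same kind.

Choose a Thom cocycle $\tau\colon C(Q)\otimes C(Q)\to R$ for the diagonal of the interior of $Q$, vanishing on pairs of disjoint simplices.
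Fix its sign so that $t_n=(\tau\otimes1)(1\otimes\Delta[Q]_n)$ preserves the augmentation away from $\partial Q$.

\begin{definition}\label{def:gysin}
Let $(Y_i,Y_i')$ be compact pairs over $Q$, let $z\in\check H_*(Y_1,Y_1')$, and let $o\colon[Q]\to\check H_*(Y_2,Y_2')$ be homogeneous.
Choose graphs $u\in D(Y_1)\otimes C(Q)$ of $z$ and $v\in C(Q)\otimes D(Y_2)$ of $o[Q]$.
The \emph{intersection product} is
\[
o^!z=(-1)^{|o|\dim Q}\,(1\otimes\tau\otimes1)(1\otimes1\otimes v)(u).
\]
It is a \v Cech class of $Y_1\times_QY_2$, relative to the points over $Y_1'$, $Y_2'$ or $\partial Q$.
\tri
\end{definition}

This is the usual cross product capped with the Thom class of the diagonal.
For transverse manifolds it is the fundamental class of the fiber product.
It is also defined for germs.

\begin{lemma}\label{lem:gysin}
Let $f_n\colon C(Q)\to D(Y_2)$ be chain maps modulo terms approaching $Y_2'$.
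Suppose that on basis elements $x$ of bounded degree whose diameter tends to $0$ as $n\to\infty$, the terms of $f_n(x)$ shrink toward points of $Y_2$ whose images in $Q$ approach $x$.
If $f_n[Q]_n$ represents $o[Q]$, then $(1\otimes f_n)u$ represents $o^!z$.
\end{lemma}

\begin{proof}
Work modulo an arbitrarily small neighborhood of $\partial Q$.
The chain maps $t_n$ preserve the augmentation and enlarge supports by at most the mesh of $[Q]_n$.
So $(1\otimes t_n)u$ is another graph of $z$, and $(1\otimes f_n)u$ is homologous to $(1\otimes f_nt_n)u$.
The sequence $v=(1\otimes f_n)\Delta[Q]_n$ is a graph of $o[Q]$, and $f_nt_n=(-1)^{|o|\dim Q}(\tau\otimes1)(1\otimes v)$.
\end{proof}

\section{Virtual and Kuranishi $(A_\infty,2)$-flow categories}

We first recall the combinatorics of \cite{BW}.
Fix a category of objects and 1-morphisms.

\begin{definition}
A \emph{collection} $\cL$ consists of objects $M_0,\dots,M_r$ and $a\ge0$ \emph{blocks}.
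A block has, in each column $1\le i\le r$, a sequence $L_i^0,\dots,L_i^{n_i}$ of 1-morphisms from $M_{i-1}$ to $M_i$, with $n_i\ge0$.
Its \emph{inputs} are the pairs $(L_i^{l-1},L_i^l)$.
Its \emph{output} is the pair $(L_1^0\circ\dots\circ L_r^0,\ L_1^{n_1}\circ\dots\circ L_r^{n_r})$.
There are three types of \emph{decompositions} of $\cL$ into an outer collection $\cL'$ and an inner collection $\cL''$:
\begin{enumerate}
\item In one column of one block, $t\ge0$ consecutive inputs are split off as $\cL''$, with $r=a=1$.
Its output takes their place in $\cL'$.
\item A bracket is chosen, and its columns in the $j$-th block are cut into $b^j\ge0$ consecutive blocks.
All these blocks form $\cL''$, and their outputs replace those columns in $\cL'$.
\item For $r\ge2$, one block is cut into $b\ge0$ consecutive blocks, which together with the other blocks form $\cL''$.
The $b$ outputs are the inputs of $\cL'$, which has $r=a=1$.
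\end{enumerate}
Blocks without inputs are allowed, and only these can be cut into zero pieces.\footnote{The flow categories of \cite[Def.\ 3.6]{BW} are stated with $b^j,b\ge1$, while the equations of \cite[Def.\ 4.4]{BW} use $b^j,b\ge0$.
The two ranges have to agree, and we read \cite{BW} with the second, which is the one given by the faces of 2-associahedra.
This brings in collections with $a=0$, whose moduli space is $K_r$.}
We give a decomposition the sign $\varepsilon=-1$ if $r=1$ or its type is 3, and $\varepsilon=1$ otherwise.
\tri
\end{definition}

\begin{definition}\label{def:index}
An \emph{indexing system} consists of a number $r_0\in\{1,2,\dots,\infty\}$ and the following data.
\begin{itemize}
\item For parallel 1-morphisms $L,L'$, a \emph{base space} ${}^2\!\Mor(L,L')$.
It is a finite union of connected closed oriented PL manifolds $P$, each with an integer $\ind P$.
\item A set $G$ of \emph{indices} $g=(\cL,\underline P,E,\nu)$.
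Here $\cL$ is \emph{primitive}, which means that $a=1$, or that $a\ge2$ and $r>r_0$.
The entry $\underline P$ selects a base component for each input and output, $E\in\bR$ is the energy, and $\nu\in N\bZ$.
\end{itemize}
A \emph{factor} with collection $\cL$ is an index if $\cL$ is primitive, and otherwise a tuple of $a$ indices, one for each block.
A \emph{facet} $\Phi$ is a decomposition of a primitive collection together with factors $\bg',\bg''$ whose base components agree wherever an output meets an input.
The indices in these factors are the \emph{vertices} of $\Phi$.
Adding their energies and their numbers $\nu$ gives a quadruple $g$, and we call $\Phi$ a facet of $g$.
We require:
\begin{enumerate}
\item[\bf(i)] The quadruple of every facet lies in $G$.
\item[\bf(ii)] For each collection there are finitely many indices below any given energy.
\item[\bf(iii)] Each index has finitely many facets, and there is no infinite sequence of indices in which each is a vertex of a facet of the previous one.
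\tri
\end{enumerate}
\end{definition}

Conditions (ii) and (iii) express Gromov compactness.
Put $|g|=\nu-1$ if $r=1$ and $|g|=\nu$ otherwise, and let
\[
\textstyle\vdim g=|g|+\dim K_r+\sum_\inp(\dim P+\ind P)-\sum_\out\ind P .
\]
We attach a graded line of degree $\ind P$ to each input and output.
These lines are suppressed from the notation, but they count toward degrees and Koszul signs.

A facet is a directed graph, whose vertices are wired to each other and to the inputs and outputs of $g$.
The objects of each vertex form a subsequence $M_{i_0},\dots,M_{i_{r'}}$.
A \emph{diagram} of $g$ is a graph of this kind obtained from the \emph{trivial} diagram, with the one vertex $g$, by repeatedly substituting a facet for a vertex.
It remembers the indices, the wiring and the positions $i_l$, but not the order of the substitutions.
By (iii), each index has finitely many diagrams.

A vertex with $r'\ge2$ determines a face of $K_r$, on which $k=1$ for those of the intervals $(i_0,i_{r'}]$ and $(i_{l-1},i_l]$ that are brackets.
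This face projects to $K_{r'}$.

\begin{definition}\label{def:virtual}
A \emph{virtual $(A_\infty,2)$-flow category} consists of an indexing system and the following data for each index $g$.
\begin{itemize}
\item A finite set $S_g$ and an interval $I_g=[-\eta_g,\eta_g]$, where $0<\eta_g\le\eta_v$ for all vertices $v$ of facets of $g$.
We put $d_g=\vdim g+|S_g|$.
\item A compact metric space $U_g$ with continuous maps
\[
\textstyle\alpha\colon U_g\to Q_g\coloneqq K_r\times I_g^{S_g}\times\prod_\inp P,\qquad\beta\colon U_g\to\prod_\out P .
\]
The first two components of $\alpha$ are called $p$ and $\fs$.
The moduli space is $\fs^{-1}(0)$.
\item For each diagram $\Gamma$, a set of injections $\iota\colon\coprod_vS_v\to S_g$ with weights $w(\iota)\in R$ that sum to $1$.
\item For each $(\Gamma,\iota)$, a continuous map $\varphi_{\Gamma,\iota}\colon U_{\Gamma,\iota}\to U_g$ that commutes with the evaluation maps.
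Here $U_{\Gamma,\iota}$ consists of the points $((y_v),k,e)\in\prod_vU_v\times K_r\times I_g^{S_g}$ such that the evaluations agree along the edges of $\Gamma$, such that $\fs(y_v)=(\iota^*e)_v$, and such that $k$ lies in the face of each vertex with $r'\ge2$ and projects to $p(y_v)$.
For the trivial diagram, $\iota$ and $\varphi$ are the identity.
\item A class $o_g\colon[Q_g]\to\Hc_{d_g}(U_g,\partial U_g)$, where $\partial U_g$ is the union of the images of the $U_{\Phi,\iota}$ over all facets.
\end{itemize}
Let $\partial U_{\Phi,\iota}$ consist of the points at which some $y_v$ lies in $\partial U_v$, or at which a factor that is a tuple lies over the boundary of its associahedron.
Let $\partial^2U_g$ be the union of the images of these sets.

For a tuple, define $o_\bg=o_{g_1}^!\cdots o_{g_a}^![K_r]$ by intersecting over $K_r$.
Define $o_{\Phi,\iota}$ by intersecting $o_{\bg'}$ with $o_{\bg''}$ over the base components on the edges, and multiplying by the classes of the unused intervals.
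These are multilinear functions of the fundamental classes of the factors of $Q_g$, so that the Koszul rule fixes their signs.
In type 2, the facet of $K_r$ has the boundary orientation.
We require:
\begin{enumerate}
\item[\bf(i)] Whenever diagrams are substituted for the vertices of a diagram, the chosen injections compose to chosen injections, and the weight of each $\iota$ is the sum of the products of the weights of its factorizations.
The composite of the maps $\varphi$ agrees, on its domain, with the map of the resulting diagram.
\item[\bf(ii)] $\dim U_g\le d_g$, \ $\dim\partial U_g\le d_g-1$, \ and \ $\dim\partial^2U_g\le d_g-2$.
\item[\bf(iii)] In $\Hc_{d_g-1}(\partial U_g,\partial^2U_g)$ we have
\begin{equation}\label{eq:boundary}
\partial o_g=\sum_{\Phi,\iota}\varepsilon_\Phi\,w(\iota)\,(\varphi_{\Phi,\iota})_*\,o_{\Phi,\iota}.
\end{equation}
\tri
\end{enumerate}
\end{definition}

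\begin{remark}
If all $S_g$ are empty, this describes regularized Morse--Bott moduli spaces.
They may be manifolds, orbifolds or weighted branched orbifolds.
In general, $U_g$ plays the role of a universal moduli space over a finite-dimensional family of perturbations.
The maps $\varphi$ need not be injective.
The weights are there for curvature: two copies of the same bubble need different obstruction coordinates, and we average over the ways of assigning them.
\tri
\end{remark}

\begin{lemma}\label{lem:BW}
A flow category in the $(\mathcal C^0,\mathrm{Morse})$-framework of \cite[Def.\ 3.12]{BW} defines a virtual flow category with $R=\bZ/2$, $N=r_0=1$, and $S_g=\emptyset$.
\end{lemma}

\begin{proof}
Discard the moduli spaces with $r=1$ and $a\ge2$, which occur in no other boundary.
Let the $U_g$ be the nonempty parts of the remaining spaces that have fixed evaluations, energy and dimension.
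Take $\ind=0$, and define $\nu$ by $d_g=\dim U_g$.
Each $U_g$ is a compact manifold with finitely many faces, whose factors have smaller dimension.
This gives Definition~\ref{def:index}.

A diagram determines a coppice in the sense of \cite[Rmk.\ 3.7]{BW}.
The wiring gives the bubble trees, and we take the smallest seam tree containing the given subsequences.
So (i) is the associativity axiom of \cite{BW}.
The set $\partial U_g$ is the manifold boundary, and $\partial^2U_g$ is the union of the boundaries of the faces, which gives (ii).
Every point of $\partial U_g\setminus\partial^2U_g$ lies in exactly one face, which gives (iii) modulo 2.
\end{proof}

Obstruction bundles are usually not trivial, and their ranks are not additive on the boundary.
The next definition allows for both.

\begin{definition}\label{def:kuranishi}
Let $\bQ\subset R$.
A \emph{Kuranishi $(A_\infty,2)$-flow category} consists of an indexing system and the following data.
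\begin{itemize}
\item For each $g$, a second countable oriented topological orbifold with boundary $\cY_g$, with continuous maps to $K_r$ and to the base components.
It carries an oriented vector bundle $\cV_g$ with $\dim\cY_g-\rk\cV_g=\vdim g$, and a continuous section $\sigma_g$ with compact zero set.
\item For each diagram, form the fiber product $\cY_\Gamma$ as in Definition~\ref{def:virtual}, and the direct sums $\cV_\Gamma,\sigma_\Gamma$.
We are given a vector bundle $\cW_\Gamma\to\cY_\Gamma$ and a proper local embedding $\varphi_\Gamma\colon\cW_\Gamma\to\cY_g$ that commutes with the evaluation maps.
We are also given an isomorphism $\varphi_\Gamma^*\cV_g\cong\cV_\Gamma\oplus\cW_\Gamma$ taking $\sigma_g$ to $\sigma_\Gamma\oplus\mathrm{id}$.
\end{itemize}
We require:
\begin{enumerate}
\item[\bf(i)] If substituting the $\Gamma_v$ into $\Gamma_0$ gives $\Gamma$, then the pullback of $\cW_{\Gamma_0}$ to the fiber product of the $\cW_{\Gamma_v}$ is identified with the corresponding restriction of $\cW_\Gamma$.
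This respects the zero sections, the maps $\varphi$ and the bundle isomorphisms.
\item[\bf(ii)] Each point of $\cY_g$ is $\varphi_\Gamma(y)$ for a unique $(\Gamma,y)$ such that all vertex components of $y$ are interior points.
The boundary is the union of the images of the nontrivial diagrams.
\item[\bf(iii)] For a facet, $\cW_\Phi$ is an orbifold of dimension $\dim\cY_g-1$, whose boundary lies over the set $\partial\cY_\Phi$ defined as above and contains all fibers over that set.
\item[\bf(iv)] Modulo the images of the $\partial\cW_\Phi$, we have $\partial[\cY_g]=\sum_\Phi\varepsilon_\Phi(\varphi_\Phi)_*[\cW_\Phi]$.
Here $[\cW_\Phi]$ corresponds, under the Thom isomorphism, to the intersection product of the $[\cY_v]$.
For the purpose of signs, each fundamental class is multiplied by the inverse orientation line of its obstruction bundle.
\tri
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:thicken}
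A Kuranishi flow category can be thickened to a virtual flow category with the same moduli spaces and the same virtual fundamental classes.
\end{proposition}

\begin{proof}
A \emph{multisection} of a bundle is a continuous section of a fiberwise symmetric power $\Sym^m$.
We identify it with the multisections obtained by repeating all its branches equally often.
Multisections can be averaged, and direct sums are formed by taking all combinations of branches.
Over a compact set they extend from closed subsets.
Indeed, $\Sym^m\bR^l$ is a contractible polyhedron, so in a chart one can extend without equivariance and then average over the isotropy group.
One then proceeds through a finite closed cover by charts.

\medskip\noindent{\bf Step 1: perturbations.}
We construct finite sets $S_g$ and multisections $\lambda_g$ of $\Hom(\bR^{S_g},\cV_g)$, over compact neighborhoods $\Omega_g$ of the zero sets, such that:
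\begin{enumerate}
\item[(a)] at interior points, every branch of $\lambda_g$ is surjective;
\item[(b)] for nontrivial $\Gamma$, the pullback $\varphi_\Gamma^*\lambda_g$ is the average of $(\bigoplus_v\lambda_v)\circ\iota^*$ over all injections $\iota\colon\coprod S_v\to S_g$.
\end{enumerate}
We take $\Omega_g$ empty if the zero set is empty.
Suppose that the vertices of all nontrivial diagrams of $g$ have been treated.
By properness we can choose $\Omega_g$ so that each $\varphi_\Gamma^{-1}(\Omega_g)$ lies over $\prod\Omega_v$.
Take $S'$ large enough for all the injections to exist.
The averages in (b), formed with $S'$, are compatible with substitution, because a composite of uniformly random injections is uniformly random.
By (i) and (ii) they define a multisection over the boundary.
It is continuous because the finitely many maps $\varphi_\Phi$ are proper.
Extend it over $\Omega_g$.

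Next, cut off and average local trivializations to get a multisection of some $\Hom(\bR^{S''},\cV_g)$ all of whose branches are surjective.
Multiply it by a function that vanishes exactly on the boundary.
Add it to the extension, and average over the permutations of $S_g=S'\sqcup S''$.
The result satisfies (a) and (b).

\medskip\noindent{\bf Step 2: spaces.}
Let $U_g$ consist of the pairs $(y,e)$, with $y$ in the coarse space of $\Omega_g$ and $e\in I_g^{S_g}$, at which some branch of $\sigma_g-\lambda_ge$ vanishes.
Put $\fs(y,e)=e$.
Use all injections with equal weights, and let $\varphi_{\Gamma,\iota}$ be induced by $\varphi_\Gamma$ on the zero section.
For small $\eta_g$ these maps are defined, and $U_g$ avoids the frontier of $\Omega_g$.
By (b), $\partial U_g$ is the part of $U_g$ over $\partial\cY_g$, and $\partial^2U_g$ lies over the images of the $\partial\cW_\Phi$.

Let $X$ be one of $\cY_g$, $\cW_\Phi$ or $\partial\cW_\Phi$.
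By (i) and (ii), $X$ is a finite union of $\sigma$-compact pieces, each the locally embedded image of some $\cW_\Gamma|_B$.
Here $B\subset\cY_\Gamma$ is locally closed and has only interior vertex components.
Thus $\dim B+\rk\cW_\Gamma\le\dim X$.
By (a) and (b), the zero set over this piece projects to $B$, and its fibers lie in finite unions of affine spaces of dimension $|S_g|-\rk\cV_\Gamma$.
A closed map lowers dimension by at most the dimension of its fibers, and countable unions of compact sets preserve dimension bounds \cite{En}.
So the zero set over $X$ has dimension at most $\dim X+|S_g|-\rk\cV_g$.
This proves the three dimension bounds.

\medskip\noindent{\bf Step 3: classes.}
The average of the $m$ Thom classes on the fiberwise power $\cV^m$ descends to a rational class on the pair $(\Sym^m\cV,\Sym^m(\cV\setminus0))$.
Pulling it back gives each multisection an Euler class $\mathsf e$ supported on its zero set.
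As one sees on $\cV^m$, this class is natural, commutes with averaging, and is multiplicative under direct sums.
Put
\[
o_g=\mathsf e(\sigma_g-\lambda_ge)\cap\bigl([\cY_g]\times[I_g^{S_g}]\bigr).
\]
Its intersection with $e=0$ is the virtual class $\mathsf e(\sigma_g)\cap[\cY_g]$.
By (b), the Euler class pulls back to $\cW_\Phi\times I_g^{S_g}$ as the average over $\iota$ of the product of the Euler classes of the vertices with the Thom class of $\cW_\Phi$.
Cap (iv) with it.
The Thom class turns $[\cW_\Phi]$ into the intersection product of the $[\cY_v]$, and the other factors turn this into $o_{\Phi,\iota}$.
This gives \eqref{eq:boundary}.
\end{proof}

\section{Controlled operators}

Fix a virtual flow category.
For an index $g$ and $0<\eta\le\eta_g$, put
\[
\textstyle C_g^\eta=A_r\otimes C_*([-\eta,\eta])^{\otimes S_g}\otimes\bigotimes_\inp C_*(P),\qquad C_g^\out=\bigotimes_\out C_*(P).
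\]
Our operators will also record a location in $U_g$.
When two of them are composed, their locations match only approximately, so we have to allow formal gluings.

A \emph{symbol} is a triple $\sx=(\Gamma,\iota,(x_v))$, where the $x_v\in U_v$ are arbitrary points.
The set $\sX_g$ of symbols contains $U_g$, through the trivial diagram.
Substitution gives strictly associative maps $\prod_v\sX_v\to\sX_g$.
For $y\in U_g$ let
\[
\dist(\sx,y)=\inf\Bigl\{\max_v\dist(x_v,y_v)+\dist\bigl(\varphi_{\Gamma,\iota}(\underline y),y\bigr)\ \Big|\ \underline y=((y_v),k,e)\in U_{\Gamma,\iota}\Bigr\}.
\]
A point of $U_{\Gamma,\iota}$ is determined by the $y_v$ and its image in $Q_g$.
The finitely many maps $\varphi_{\Gamma,\iota}$ are uniformly continuous.
Hence, uniformly in $\sx$,
\begin{equation}\label{eq:locate}
\dist(\sx,y),\ \dist(\sx,y'),\ \dist(\alpha y,\alpha y')\to0\quad\Longrightarrow\quad\dist(y,y')\to0 .
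\end{equation}

\begin{definition}
An \emph{operator} is a sequence $c=(c_n)_{n\ge0}$ of linear maps $C_g^\eta\to D(\sX_g)\otimes C_g^\out$ of a common degree, for some $\eta$.
Operators that agree for a smaller $\eta$ are identified.
A \emph{term} of $c$ is a tuple $(n,x,\xi,x')$ with $x,\xi,x'$ basis elements such that $\xi\otimes x'$ occurs in $c_n(x)$.
Its distance from $y\in U_g$ is the largest distance from $\alpha(y)$ to a point of $x$, from $y$ to a vertex of $\xi$, or from $\beta(y)$ to a point of $x'$.

A sequence of terms is \emph{fine} if $n\to\infty$, the degree of $x$ is bounded, and the diameter of $x$ tends to $0$.
We call $c$ \emph{controlled over} a closed set $Y\subset U_g$ if, for some $\eta$, the infimum of the distances from points of $Y$ tends to $0$ along every fine sequence of terms.
These operators form a complex $\cS(Y)$.
Using the complex $\cZ$ for the inputs and outputs of $g$, we put
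\[
\cO(Y)=\{c\in\cS(Y)\otimes\cZ\mid\ev_1c=\sh\ev_0c\}.
\]
The subscript $\rel$ denotes the subcomplexes of operators that vanish on $\partial A_r$.
\tri
\end{definition}

Thus an element of $\cO(Y)$ is a sequence of homotopies, each starting where the previous one ends.
No control is imposed for any single $n$.
In particular $\cS(\emptyset)$ is not zero; it consists of the operators that have no fine sequence of terms.

Let $\Phi$ be a facet of $g$, and let $c_v$ be operators for its vertices.
For a tuple put $c_\bg=(c_{g_1}\otimes\dots\otimes c_{g_a})\circ\Delta^{(a)}$, where the diagonal acts on the input from the associahedron.
Define $c_{\Phi,\iota}$ by composing $c_{\bg'}$ with $c_{\bg''}$ for each $n$.
In this composite the interval inputs are distributed by $\iota$, the unused ones are augmented, and the symbols are combined by the shuffle map and substitution.
In type 2 it is defined on $A_{r-t+1}\otimes A_t$.
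Put $c_\Phi=\sum_\iota w(\iota)c_{\Phi,\iota}$.
The same formulas apply after tensoring with $\cZ$, and they preserve the condition $\ev_1=\sh\ev_0$.

\begin{lemma}\label{lem:compose}
These compositions are associative.
If each $c_v$ is controlled over $U_v$, then $c_\Phi$ is controlled over $\partial U_g$.
It is controlled over $\partial^2U_g$ if, in addition, some $c_v$ is controlled over $\partial U_v$, or a tuple is restricted to the boundary of its associahedron.
\end{lemma}

\begin{proof}
Associativity follows from that of the weights, of substitution and of the shuffle map, together with the symmetry of the shuffle map and the coassociativity and counit of $A_r$.

Take a fine sequence of terms of $c_{\Phi,\iota}$.
Each arises from one term of every $c_v$.
The terms for the inner vertices form fine sequences.
So their outputs have bounded degree and shrink to points, and the terms for the outer vertices form fine sequences as well.
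After passing to a subsequence, the terms of $c_v$ converge to a point $y_v$, and the inputs converge in $Q_g$.
These limits form a point of $U_{\Phi,\iota}$, which lies in $\partial U_{\Phi,\iota}$ under either additional assumption.
By Definition~\ref{def:virtual}(i), the composite terms converge to its image in $U_g$.
\end{proof}

We regrade so that an operator of degree $|g|$ has degree $d_g$.

\begin{proposition}\label{prop:homology}
The complex $\cO_\rel(\emptyset)$ is acyclic.
For closed $Y'\subset Y\subset U_g$ there are natural maps
\[
\theta\colon H_k\bigl(\cO_\rel(Y)/\cO_\rel(Y')\bigr)\longrightarrow\Hom\bigl([Q_g],\Hc_k(Y,Y')\bigr),
\]
which commute with boundary maps.
They are isomorphisms for $k\ge\dim Y$, and both sides vanish for $k>\dim Y$.
\end{proposition}

\begin{proof}
{\bf Step 1: finitely many inputs.}
Fix $\eta=2^{-j}\eta_g$.
Subdivide each interval dyadically and each $P$ barycentrically, $n$ times.
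The resulting simplices span a subcomplex $C^{(n)}\subset C_g^\eta$ of finite rank.
On each tensor factor, subdivision and simplicial approximation give a homotopy inverse to the inclusion.
By acyclic carriers, this inverse and the homotopies can be chosen to enlarge supports by an amount tending to $0$.
On $[0,1]$ they can be chosen constant on the vertices $0$ and $1$, so that their tensor products preserve $A_r$ and $\partial A_r$.
Composition with these maps preserves control.
Up to homotopy equivalence we may therefore restrict each $c_n$ to $C^{(n)}$.
Control then means that the sizes of all terms of $c_n$ tend uniformly to $0$.

In particular, for fixed $\eta$, the complex $\cS_\rel(\emptyset)$ is equivalent to the complex of restricted sequences that are eventually zero.
So the unrestricted sequences that are eventually zero include into it as a quasi-isomorphism.
On these, $1-\sh$ is bijective.
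Passing to the colimit over $\eta$, we see that $1-\sh$ is a quasi-isomorphism of $\cS_\rel(\emptyset)$.

\medskip\noindent{\bf Step 2: locations.}
In Steps 2 and 3 we work modulo operators controlled over $\emptyset$.
A \emph{located} operator has an extra output factor $D(U_g)$, whose vertices are included in the distance from $y$.
Augmenting this factor gives an operator.
Augmenting $D(\sX_g)\otimes C_g^\out$ instead gives a controlled sequence of maps into $D(U_g)$.

Both augmentations are quasi-isomorphisms.
Indeed, after Step 1 their cones have the form in Lemma~\ref{lem:fill}, where $W$ is the augmented complex of the factor being removed.
The complex $W'$ is the tensor product of the remaining outputs with the dual of the relative input complex.
Condition (a) is clear.
Condition (b) holds by coning from $y$ and by the local contractibility of the base spaces.
Condition (c) is \eqref{eq:locate} for the first augmentation.
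For the second it holds because $W'$ contains $D(U_g)$.

\medskip\noindent{\bf Step 3: fundamental chains.}
Let $M(Y)$ be the complex of controlled sequences in $C^*(Q_g,\partial Q_g)\otimes D(U_g)$, modulo those that are eventually zero.
Here the cochains are cellular for the $n$-th subdivision.
Restriction to the smaller cubes maps $M(Y)$ onto the colimit over $\eta$ of the complexes reached in Step 2.
Its kernel is $\bigcup_\eta M(Y_{\ge\eta})$.

We claim that evaluation on $[Q_g]_n$ is a quasi-isomorphism $M(Y)\to\cN(Y)$ for every closed $Y$.
Apply Lemma~\ref{lem:fill} with $W'=D(U_g)$ and with $W$ the cone of the evaluation map on $C^*(Q_g,\partial Q_g)$.
For (b), cover $Q_g$ by products of open vertex stars in one fine subdivision.
The closure $\Sigma$ of such a set is a ball, and is a subcomplex of all later subdivisions.
A relative cochain of small support lies in one of the subcomplexes $C^*(\Sigma,\partial\Sigma)$, and on this subcomplex evaluation is a quasi-isomorphism.
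This proves the claim.

Steps 2 and 3 identify the homology of $\cS_\rel(Y)/\cS_\rel(Y')$ with $\bH_*(Y,Y')$.
Explicitly, one lifts a cycle to a located cycle, evaluates on the fundamental chains of the part of $Q_g$ over $[-\eta,\eta]^{S_g}$, and keeps the factor $D(U_g)$.
This commutes with $\sh$ on homology, since consecutive fundamental chains are homologous through chains whose mesh tends to $0$.

\medskip\noindent{\bf Step 4: the shift.}
By Lemma~\ref{lem:path} there is an exact sequence
\[
0\to\cO_\rel(Y)\to\cS_\rel(Y)\otimes\cZ\xrightarrow{\ \ev_1-\sh\ev_0\ }\cS_\rel(Y)\to0,
\]
whose last map is $1-\sh$ on homology.
For $Y=\emptyset$, Step 1 shows that $\cO_\rel(\emptyset)$ is acyclic.
For a pair we get an exact sequence
\[
\bH_{k+1}(Y,Y')\to H_k\bigl(\cO_\rel(Y)/\cO_\rel(Y')\bigr)\xrightarrow{\ \theta\ }\bH_k(Y,Y')\xrightarrow{\ 1-\sh\ }\bH_k(Y,Y').
\]
Now apply Lemma~\ref{lem:cech}.
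\end{proof}

We say that $c\in\cO(U_g)$ \emph{represents} $o_g$ if it is congruent modulo $\cO(\partial U_g)$ to a relative cycle in $\cO_\rel(U_g)$ whose class is $o_g$.

\section{Extracting linear $(A_\infty,2)$-categories}

We obtain somewhat more than the structure of \cite{BW}, namely an operation for every chain in $A_r$.

\begin{definition}\label{def:linear}
A \emph{cubical linear $(A_\infty,2)$-category} consists of a category, a complex $V(L,L')$ for each pair of parallel 1-morphisms, and maps
\[
m_\cL\colon A_r\otimes V^\inp(\cL)\to V^\out(\cL)\hot\Lambda .
\]
Here $V^\inp$ and $V^\out$ are the tensor products over the inputs and outputs.
The maps are given for $r\ge2$, with degree $0$ modulo $N$, and for $r=a=1$, with degree $-1$ modulo $N$.
For $a=0$ we set $m_\cL=\aug$.
We require the following equations, with $T$-adically convergent sums:
\begin{equation}\label{eq:cubical}
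dm_\cL=\sum_{\text{types 1 and 3}}\varepsilon\,m_{\cL'}\circ m_{\cL''},\qquad
m_\cL\big|_{A_{r-t+1}\otimes A_t}=\sum_{\substack{\text{type 2 with}\\ \text{this bracket}}}m_{\cL'}\circ m_{\cL''}.
\end{equation}
The structure is \emph{compatible with fiber products for $r\le r_0$} if, for these $r$ and every $\cL$ with blocks $\cL^1,\dots,\cL^a$,
\begin{equation}\label{eq:compatible}
m_\cL=(m_{\cL^1}\otimes\dots\otimes m_{\cL^a})\circ\Delta^{(a)} .
\end{equation}
A \emph{homotopy} between two structures on $V$ is a structure on $V\otimes J$ whose operations are intertwined with theirs by the two restrictions to $V$.
\tri
\end{definition}

Put $\mu_\cL=m_\cL([K_r]\otimes-)$.
Add the differential of $V$ to the unary operations with $r=a=1$, and define the operations with $r=1$ and $a\ge2$ as tensor products.
For $r=1$ we then have $\sum_{\text{type 1}}\mu_{\cL'}\circ\mu_{\cL''}=0$.
For $r\ge2$, equations \eqref{eq:stasheff} and \eqref{eq:cubical} give
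\begin{equation}\label{eq:signed}
(-1)^{r-1}\sum_{\text{type 1}}\mu_{\cL'}\circ\mu_{\cL''}+\sum_{\text{type 2}}(-1)^{s+t(r-s-t)}\mu_{\cL'}\circ\mu_{\cL''}+\sum_{\text{type 3}}\mu_{\cL'}\circ\mu_{\cL''}=0 .
\end{equation}
Modulo 2 these are the $(A_\infty,2)$-equations of \cite[Def.\ 4.4]{BW}.
So the $\mu_\cL$ form a linear $(A_\infty,2)$-category with signs.

\begin{remark}
For $r=2$, equation \eqref{eq:compatible} is the compatibility of \cite[Def.\ 4.8]{BW}.
For every $r$, the chain $\Delta^{(a)}[K_r]$ is a finite sum of tensor products of cubes.
So \eqref{eq:compatible} expresses all $\mu^{r,a}$ through operations with one output, one for each block and each cube of $K_r$.
For example, $K_3$ has two edges.
The diagonal of an edge $e$ from $v_0$ to $v_1$ is $\sum_jv_0^{\otimes(j-1)}\otimes e\otimes v_1^{\otimes(a-j)}$, which is the usual formula for an $A_\infty$-homotopy.
Thus both ways of composing three 1-morphisms are homotopic to one $A_\infty$-trifunctor.
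\tri
\end{remark}

We solve \eqref{eq:cubical} one index at a time.
Given operators $c_v$, put $F_g=\sum\varepsilon_\Phi c_\Phi$, summed over the facets of types 1 and 3.
For a bracket $\gamma$, let $F_g^\gamma$ be the sum of the $c_\Phi$ of type 2 with that bracket.
The equations for $g$ are
\begin{equation}\label{eq:solution}
dc_g=F_g,\qquad c_g|_\gamma=F_g^\gamma .
\end{equation}

\begin{lemma}\label{lem:bianchi}
Suppose that \eqref{eq:solution} holds for all vertices of facets of $g$.
Then the $F_g^\gamma$ agree on overlaps, and so define an operator $F_g^\partial$ on $\partial A_r$.
Moreover $dF_g=0$ and $dF_g^\partial=F_g|_{\partial A_r}$.
This also holds after tensoring with $\cZ$, and for the triples of Lemma~\ref{lem:path}.
\end{lemma}

\begin{proof}
The equations for a tuple follow from those for its entries.
This is because $\Delta^{(a)}$ is a chain map that commutes with operadic composition, also for $a=0$.

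First ignore the symbols and the interval inputs.
Let $\mathsf B$ denote the bar complexes $\bigoplus_{n\ge0}V(L^0,L^1)\otimes\dots\otimes V(L^{n-1},L^n)$, with one empty word for each 1-morphism.
They are coalgebras under deconcatenation.
The operations with $r=1$ extend to a coderivation $\fd$.
For $r\ge2$, extend the operations to maps
\[
\hat c^{\,r,a}\colon A_r\otimes(\mathsf B^{\otimes r})^{\otimes a}\to\mathsf B^{\otimes a}.
\]
The component in words of lengths $b^1,\dots,b^a$ cuts the $j$-th block into $b^j$ pieces and applies the operation with $\sum b^j$ outputs.
As $a$ varies, these are the unique extensions that commute with the coproduct and the counit in each block.
This property passes to composites and to commutators with $\fd$.
Hence the right sides of \eqref{eq:solution} are the projections to words of length one of
\[
-\fd^2,\qquad\hat c\,\fd-\fd\,\hat c,\qquad\hat c^{\,r-t+1}\circ_{s+1}\hat c^{\,t}.
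\]
Now substitute the equations into these expressions.
The differential of the first is $\fd^3-\fd^3=0$.
The differential of the second is
\[
(\hat c\,\fd-\fd\,\hat c)\fd-\hat c\,\fd^2+\fd^2\hat c+\fd(\hat c\,\fd-\fd\,\hat c)=0 .
\]
In the differential of $\hat c'\circ\hat c''$, the two terms with $\fd$ between the factors cancel.
What remains is $(\hat c'\circ\hat c'')\fd-\fd(\hat c'\circ\hat c'')$, which is the restriction of the second expression.
On the overlap of two brackets, both restrictions are the same triple composite.

The component of each identity with index $g$ uses the equations only for the vertices of facets of $g$.
Each cancellation pairs two composites of the same operators along the same diagram.
By the associativity in Lemma~\ref{lem:compose}, it remains valid with symbols, interval inputs and weights.
Elements of $\cZ$ and triples are themselves multilinear maps, so the argument applies to them too.
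\end{proof}

A \emph{solution} is a family of $c_g\in\cO(U_g)$ that satisfy \eqref{eq:solution} and represent the $o_g$.
Given a solution, take the map with $n=0$ in $\ev_0c_g$, insert the vertex $0$ in every input from $S_g$, and augment the symbols.
Call the result $m_g$.
This procedure commutes with differentials and with compositions, since the weights sum to $1$.
For primitive $\cL$ put $m_\cL=\sum_gT^{E_g}m_g$, and otherwise define $m_\cL$ by \eqref{eq:compatible}.
By Definition~\ref{def:index}, these series and the sums in \eqref{eq:cubical} have finitely many terms below each energy.
So we obtain a cubical linear $(A_\infty,2)$-category, which we call \emph{induced}.

We can now prove the main result.

\begin{theorem}\label{thm:main}
Every virtual $(A_\infty,2)$-flow category has a solution.
It therefore induces a cubical linear $(A_\infty,2)$-category on the complexes
\[
\textstyle V(L,L')=\bigoplus_{P\subset{}^2\!\Mor(L,L')}C_*(P)[\ind P],
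\]
which is compatible with fiber products for $r\le r_0$ and satisfies \eqref{eq:signed}.
Moreover:
\begin{enumerate}
\item[(a)] Any two induced structures are homotopic, through a structure that is compatible with fiber products for $r\le r_0$.
\item[(b)] If $g$ has no facets, then $\mu_g=m_g([K_r]\otimes-)$ is a chain map.
On homology it is the push-pull map $x\mapsto\beta_*\,o_g^!(0\times x)$, where the intersection is over $I_g^{S_g}\times\prod_\inp P$.
For the flow categories of Lemma~\ref{lem:BW}, the operations with primitive collection are the counts of \cite[Thm.\ 4.11]{BW}.
\item[(c)] Replace each $C_*(P)$ by a chain homotopy equivalent complex, such as a Morse complex, and call the result $V'$.
Then $V'$ and the mapping path complex $V''$ carry structures with the same compatibility, whose operations are intertwined by the projections $V\leftarrow V''\to V'$.
\end{enumerate}
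\end{theorem}

\begin{proof}
{\bf Existence.}
We use well-founded induction on $g$, which is possible by Definition~\ref{def:index}(iii).
Write $U=U_g$ and $d=d_g$.
By Lemmas~\ref{lem:compose} and~\ref{lem:bianchi}, the operators $F_g$ and $F_g^\partial$ are defined and controlled over $\partial U$.
Extend $F_g^\partial$ by zero on the other basis elements of $A_r$, and call the result $\tilde c\in\cO(\partial U)$.
By Lemma~\ref{lem:bianchi},
\[
z\coloneqq F_g-d\tilde c
\]
is a cycle of degree $d-1$ in $\cO_\rel(\partial U)$.
We claim that $\theta[z]=\partial o_g$.

By Proposition~\ref{prop:homology} and the dimension bounds, $\cO_\rel(\partial^2U)$ has no homology in degree $d-1$.
So it suffices to prove the claim in $\Hc_{d-1}(\partial U,\partial^2U)$.
Apply $\ev_0$ and work modulo $\cS(\partial^2U)$.
By Lemma~\ref{lem:compose}, each $c_{\Phi,\iota}$ is then a cycle.
It vanishes on $\partial A_r$ in types 1 and 3, and on the boundary of its own facet in type 2.
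Changing the $c_v$ within their relative classes changes these cycles, and hence $z$, by boundaries.
By Step 2 of Proposition~\ref{prop:homology}, we may thus assume that the $c_v$ lift to located relative cycles.

Compose these lifts in the pattern of $(\Phi,\iota)$.
In doing so, record the vertices of the unused interval inputs instead of augmenting them.
For a tuple, also record the vertices of one more Alexander--Whitney factor of the input from the associahedron.
The recorded points approach $U_{\Phi,\iota}$.
Move them into $U_{\Phi,\iota}$ and apply $\varphi_{\Phi,\iota}$.
This gives a located lift of $c_{\Phi,\iota}$.
Now apply Lemma~\ref{lem:gysin}, once for each entry of a tuple and once for the edges of $\Phi$.
It shows that the value of this lift on fundamental chains represents $(\varphi_{\Phi,\iota})_*o_{\Phi,\iota}$.

Forming $z$ from these lifts gives a located lift of $z$.
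For $r\ge2$ the degree of $\tilde c$ counts as even, so that
\[
z[Q_g]=F_g[Q_g]+\tilde c\bigl(\partial[Q_g]\bigr)-\partial\bigl(\tilde c[Q_g]\bigr).
\]
For $r=1$ we have $\tilde c=0$, and the same formula holds.
The last summand is a boundary.
The ends of the obstruction intervals contribute nothing to germs along the zero set.
So the first two summands give the right side of \eqref{eq:boundary}, which proves the claim.

By Proposition~\ref{prop:homology} there is $e\in\cO_\rel(U)$ that represents $o_g$.
Then $de$ and $z$ both have class $\partial o_g$, and $\theta$ is injective in this degree for $\partial U$.
So $de-z=du$ with $u\in\cO_\rel(\partial U)$.
The operator $c_g=\tilde c+e-u$ restricts to $F_g^\partial$, has differential $d\tilde c+z=F_g$, and represents $o_g$.
This completes the induction.

\medskip\noindent{\bf Proof of (a).}
Given solutions $c^0,c^1$, we inductively solve \eqref{eq:solution} in $\cO(U_g)\otimes\cZ$, with ends $c^0,c^1$ in this second copy of $\cZ$.
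Define $\tilde c$ and $z$ as before, and denote their ends by $\tilde c^{\,i}$ and $z^i$.
The operators $e^i=c_g^i-\tilde c^{\,i}\in\cO_\rel(U)$ satisfy $de^i=z^i$ and have the same relative class.
By Lemma~\ref{lem:path} there is $e\in\cO_\rel(U)\otimes\cZ$ with ends $e^i$ that is a cycle modulo $\cO_\rel(\partial U)\otimes\cZ$.
Then $de-z$ is a cycle of degree $d-1$ in $\cO_\rel(\partial U)\otimes\ker(\ev_0,\ev_1)$.
The homology of this complex in that degree is $H_d(\cO_\rel(\partial U))=0$.
So $de-z=du$ with $u$ in the same complex, and we put $c_g=\tilde c+e-u$.
Evaluating at $n=0$ gives the required structure on $V\otimes J$.

\medskip\noindent{\bf Proof of (b).}
Here $c_g$ is a cycle in $\cO_\rel(U)$.
The members of the sequence $\ev_0c_g$ are therefore chain maps that vanish on $\partial A_r$, and consecutive members are homotopic through such maps.
So the homology class of $\mu_g(x)$ can be computed for large $n$, using fine subdivisions of $[K_r]$ and of the cycle $x$.
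Lift to a located cycle and apply Lemma~\ref{lem:gysin}.
The location represents $o_g^!(0\times x)$.
Together with the output it forms a graph of this class for the map $\beta$, which gives the formula.

In the situation of Lemma~\ref{lem:BW}, the complexes $V$ are concentrated in degree $0$, and $\mu_g$ has integer degree $d_g$.
So $\mu_g=0$ unless $d_g=0$.
If $d_g=0$, there are no facets, and the push-pull map counts the points of $U_g$.

\medskip\noindent{\bf Proof of (c).}
The projections from $V''$ satisfy the hypotheses of Lemma~\ref{lem:path}.
So the map from triples to maps on $V$ is degreewise split surjective with contractible kernel.
We lift the $m_g$ inductively to triples satisfying \eqref{eq:solution}.
Choose any lift $\tilde m$ of $m_g$ that agrees with $F_g^\partial$ on $\partial A_r$.
By Lemma~\ref{lem:bianchi}, $F_g-d\tilde m$ is a cycle in the complex of maps from $A_r/\partial A_r$ to the kernel.
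This complex is acyclic, so we can correct $\tilde m$ by a primitive.
\end{proof}

\begin{corollary}\label{cor:kuranishi}
If $\bQ\subset R$, a Kuranishi $(A_\infty,2)$-flow category induces a cubical linear $(A_\infty,2)$-category with all the properties in Theorem~\ref{thm:main}.
Structures obtained from different multisections are connected by a chain of two homotopies.
\end{corollary}

\begin{proof}
The first statement combines Proposition~\ref{prop:thicken} and Theorem~\ref{thm:main}.
Let $\lambda^0,\lambda^1$ be two systems of multisections, with thickenings $U^0,U^1$.
Their sum, with $S_g=S_g^0\sqcup S_g^1$ and the product weights, also satisfies (a) and (b) in the proof of Proposition~\ref{prop:thicken}.
So it gives a thickening $U$, which we take with smaller neighborhoods and radii.

Take a solution for $U$, and insert the vertex $0$ in all inputs from $S_g^1$.
In each symbol, forget the injection for $S^1$, and move each $x_v$ to a nearest point of $U_v\cap\{e^1=0\}\subset U_v^0$.
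This commutes with substitution and with the weights.
It preserves control, because all limit points now have $e^1=0$.
By Lemma~\ref{lem:gysin}, the new operators represent the intersections of the $o_g$ with $e^1=0$.
By naturality of the Euler class these are the classes $o_g^0$.
We thus obtain a solution for $U^0$ with the same $m_g$.
By symmetry, this one structure is induced by both $U^0$ and $U^1$, and Theorem~\ref{thm:main}(a) applies to each.
\end{proof}

For the last result, assume that all energies are nonnegative, and positive for indices without inputs.
A \emph{bounding cochain} on $L$ is an element $\fb\in V(L,L)\hot\Lambda$ of degree $0$ modulo $N$ and of positive valuation such that $\mu^{1,1}(e^\fb)=0$, where $e^\fb=\sum_n\fb^{\otimes n}$.
\emph{Gauge equivalence} is generated by identifying the two ends of a bounding cochain in the tensor product of the dg algebra $J$ with $V(L,L)$.

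\begin{corollary}\label{cor:MC}
Let $r_0\ge3$, and let $\fb_i$ be bounding cochains on composable 1-morphisms $L_i$.
Then $\fb_1*\fb_2\coloneqq\mu^{2,1}(e^{\fb_1}\otimes e^{\fb_2})$ is a bounding cochain on $L_1\circ L_2$, and $(\fb_1*\fb_2)*\fb_3$ is gauge equivalent to $\fb_1*(\fb_2*\fb_3)$.
\end{corollary}

\begin{proof}
For $r=2,3$ and $\kappa\in A_r$, put $\fc(\kappa)=m^{r,1}(\kappa\otimes e^{\fb_1}\otimes\dots\otimes e^{\fb_r})$.
The $e^{\fb_i}$ are closed and group-like in the completed bar complexes.
By \eqref{eq:compatible}, the extension $\hat m^{r,1}$ sends the same input to $\sum_a\fc^{\otimes a}\Delta^{(a)}\kappa$.
So the first equation in \eqref{eq:cubical} reads
\[
\textstyle\fc(\partial\kappa)=\sum_a\mu^{1,1}\bigl(\fc^{\otimes a}\Delta^{(a)}\kappa\bigr).
\]
For $r=2$ this says that $\fb_1*\fb_2$ is a bounding cochain.
For $r=3$ it says that $\fc$ is a gauge equivalence along each of the two edges of $K_3$.
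By the second equation in \eqref{eq:cubical}, its values at the endpoints of $K_3$ are the two triple products.
\end{proof}

\begin{remark}
Like \cite[Thm.\ 4.11]{BW}, these results take the flow category as given.
We do not construct charts for moduli spaces of quilts, and so we do not construct $\Symp$.
With $r_0=\infty$, charts are needed only for quilts with one output.
We also do not treat units, orientation local systems on the base spaces, or invariance under cobordisms of flow categories.
Orbifold charts require $\bQ\subset R$ in our approach; for integral counts in smooth settings with isotropy, see \cite{BX}.
\tri
\end{remark}

\end{document}
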